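\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\G}{{\mathcal G}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\ku}{\Bbbk}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Alt}{{\mathbb A}}
\newcommand{\Sym}{{\mathbb S}}
\newcommand{\fiz}{\,{\leftharpoonup}\,}
\newcommand{\fde}{\,{\rightharpoonup}\,}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{section}
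\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}

\begin{document}

\title[Solvability of symmetric quivers and quantum groupoids]
{On the solvability of symmetric braided quivers and triangular quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The groups attached to involutive solutions of the braid equation are
solvable, by a theorem of Etingof-Schedler-Soloviev for finite sets, and
by the Howlett-Isaacs theorem for minimal triangular semisimple Hopf
algebras. Both statements fail over a quiver with several vertices. It is
shown that the failure is controlled by the number $k$ of vertices alone.
The solvable radical of the vertex group of a finite connected symmetric
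braided groupoid has index at most $k^c$, and this is optimal up to the
constant $c$. For triangular quantum groupoids the corresponding bound is
$\exp(ck^4)$. It follows from a quantitative form of the Howlett-Isaacs
theorem: if a complex twisted group algebra of a finite group $G$ has $k$
simple modules, then $G$ has at most $2(k-1)$ non-abelian composition
factors, and its solvable radical has index at most $\exp(ck^4)$.
\end{abstract}

\maketitle

\section*{Introduction}

The first structural result on Drinfeld's problem about set-theoretical
solutions of the quantum Yang-Baxter equation \cite{Dr} is a solvability
theorem. Etingof, Schedler and Soloviev proved that the structure group of
a finite non-degenerate involutive solution is solvable \cite{ESS}. This
theorem has a deeper linear counterpart. Etingof and Gelaki showed that
minimal triangular semisimple Hopf algebras come from finite groups $G$
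with a 2-cocycle $\alpha$ such that the twisted group algebra
$\C_\alpha G$ is simple \cite{EG2}. Such groups are solvable, as
conjectured by Iwahori and Matsumoto and proved by Howlett and Isaacs
\cite{HI}.

\bigbreak
Andruskiewitsch extended the theory of \cite{ESS} to solutions of the braid
equation on a quiver \cite{A}. Braided groups become braided groupoids,
also known as quiver skew braces \cite{F}. After linearization,
$R$-matrices become face models and Hopf algebras become quantum groupoids.
Solvability is lost in this passage: \emph{every} finite group is the
vertex group of a finite symmetric braided groupoid (Example
\ref{every}). We determine what remains of it.

\bigbreak
Let $R(G)$ be the solvable radical of a finite group $G$. If $G$ is the
vertex group of a finite connected symmetric braided groupoid with $k$
vertices, then
\begin{equation}\label{intro1}\tag{1}
|G:R(G)|\le k^{c}
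\end{equation}
for an absolute constant $c$, however many arrows there are (Theorem
\ref{poly}). On the linear side, the vertices are the simple modules of a
twisted group algebra. Our main result, Theorem \ref{main}, says that if
$G$ is \emph{any} finite group and $\C_\alpha G$ has $k$ simple modules,
then $G$ has at most $2(k-1)$ non-abelian composition factors and
\begin{equation}\label{intro2}\tag{2}
|G:R(G)|\le \exp(ck^4).
\end{equation}

For $k=1$ the first assertion is the Howlett-Isaacs theorem, which is not
used in the proof. The case $k=2$ is the subject of \cite{Hi}. For trivial
$\alpha$, Landau's classical argument with the class equation bounds $|G|$
itself in terms of $k$. There is no such equation for general $\alpha$,
and $|G|$ is unbounded already for $k=1$. To our knowledge, no bound for
$|G:R(G)|$ valid for all $k$ was known.

\bigbreak
The natural approach to \eqref{intro2} is induction by Clifford theory. It
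leads to affine actions over $\F_p$ with few orbits, and the obstacle is
that a large simple group of characteristic $p$ can act in this way with
solvable stabilizers, and so vanish from the induction. For instance,
$\operatorname{SL}_2(2^e)$ acts with two orbits and dihedral stabilizers
on the quadratic forms $\F_{2^e}^2\to \F_2$ that polarize to the trace of
its symplectic form. We avoid this by counting simple modules in positive
characteristic $\ell$, where normal $\ell$-subgroups are invisible, and by
changing $\ell$ according to the purpose. Characteristic $2$ bounds the
number of non-abelian composition factors. The size of a factor of Lie
type is bounded in its own characteristic.

Some of the ingredients have predecessors. Twisted group algebras with a
single simple module in positive characteristic were studied by Navarro,
Sp\"ath and Tiep \cite{NST}, and modular versions of Landau's theorem, for
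trivial $\alpha$, by Moret\'o and Nguyen \cite{MN}. Lemma \ref{structure}
is a well-known reduction for first cohomology, \emph{cf.} \cite{AG}. The
use of Guralnick's theorem on transitive affine groups, and the
exceptional r\^ole of $\PSL_2(7)$, appear in Byott's paper \cite{B2}.

\bigbreak
Section 1 collects what is needed on simple groups, braided groupoids and
twisted group algebras. The bound \eqref{intro1} is proved in Section 2
and the bound \eqref{intro2} in Section 3. In Section 4 the latter is
applied to face models and quantum groupoids.

\bigbreak
Three comments on the scope of the results are in order.

\bigbreak
Like \cite{HI}, the proofs depend on the classification of finite simple
groups. We do not compute the constants. The bound \eqref{intro1} is
optimal up to the value of $c$. The bound \eqref{intro2} is surely not
optimal, but it cannot be replaced by a polynomial (Remark \ref{notpoly}).

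\bigbreak
We prove \eqref{intro1} whenever the group bundle of the braided groupoid
is nilpotent; for one vertex this is due to Byott \cite{B1}. Here
``nilpotent'' cannot be replaced by ``solvable'', because Byott's
conjecture is now known to be false; see \cite{Da} and references therein.

\bigbreak
Finiteness is also needed. Gong has constructed a symmetric braided group
with additive group $\Z^2$ whose underlying group is free of infinite rank
\cite{Go}.

\section{Groups and groupoids}

\subsection{Simple groups}

\

\bigbreak
Groups are finite unless otherwise stated, and ``simple group'' means
non-abelian simple group. We write $\cf(G)$ for the number of non-abelian
composition factors of $G$, counted with multiplicity. The letter $c$
denotes a positive absolute constant, not always the same one.

A group of Lie type in characteristic $\ell$ is a simple group
$T=\mathbf G^\Phi/Z$, where $\mathbf G$ is a simple simply connected
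algebraic group, $\Phi$ is a Steinberg endomorphism and $Z$ is the center
of $\mathbf G^\Phi$. We denote by $r$ the rank of $\mathbf G$, and by $q$
the absolute value of the eigenvalues of $\Phi$ on the weight lattice.
Thus $\log|T|$ lies between two constant multiples of $r^2\log q$. The
Tits group is counted as sporadic. We shall use the following known facts.

\begin{itemize}
\item[(F1)] \cite{GLS}. If $T$ is simple, then $\Out T$ is solvable and
$|\Out T|\le |T|$. If $T$ is of Lie type, then $|Z|\le r+1$,
$|\Out T|\le cr\log q$, and with finitely many exceptions
$\mathbf G^\Phi$ is the universal cover of $T$. If the order of the Schur
multiplier $M(T)$ has two distinct prime divisors, then either $T$ is
$\PSL_n(q)$ or $\PSU_n(q)$ with $n\ge 6$, or $M(T)$ is a $\{2,3\}$-group
and $T$ is one of $\Alt_6$, $\Alt_7$, $\PSL_3(4)$, $\PSU_4(3)$,
$\Omega_7(3)$, ${}^2E_6(2)$, $M_{22}$, $Suz$, $Fi_{22}$. For a classical
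group, every prime divisor of $|M(T)|$ divides $6(q^2-1)$.

\medbreak
\item[(F2)] \cite{Gu}. The transitive actions of a simple group $T$ of
prime power degree $p^a>1$ are: $\Alt_n$ on $n$ points; $\PSL_n(q)$ on the
points or the hyperplanes of projective space; $\PSL_2(11)$ and $M_{11}$
in degree $11$; $M_{23}$ in degree $23$; $\PSU_4(2)$ in degree $27$.

\medbreak
\item[(F3)] \cite{LS}. Let $e(T)$ be the least dimension of a non-trivial
representation of a group $T$ of Lie type, in a characteristic different
from the defining one. Then $e(T)/\log|\Aut T|\to\infty$ as
$|T|\to\infty$.

\medbreak
\item[(F4)] \cite{J}. For large $n$, the only non-trivial simple
$\F_p\Alt_n$-module of dimension less than $n(n-5)/4$ is the non-trivial
composition factor of the permutation module $\F_p^n$.

\medbreak
\item[(F5)] \cite{St}. In the defining characteristic, $\mathbf G^\Phi$
has $q^r$ absolutely simple modules. Outside the Suzuki and Ree cases they
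are the modules of highest weight $\sum a_i\omega_i$, $0\le a_i<q$, where
the $\omega_i$ are the fundamental weights.
\end{itemize}

Recall also Zsigmondy's theorem: for integers $q\ge2$, $j\ge 3$ with
$(q,j)\neq(2,6)$, the number $q^j-1$ has a prime divisor that divides no
$q^i-1$ with $1\le i<j$. Such a \emph{primitive} prime divisor is larger
than $j$.

\begin{lemma}\label{primes}
Let $T$ be a simple group and $\ell$ a prime, $(T,\ell)\neq(\Alt_6,5)$.
Then some prime divides $|T|$ but not $\ell\,|M(T)|$.
\end{lemma}

\begin{proof}
For $\Alt_6$ take the prime $5$. For the other groups we find two primes
dividing $|T|$ but not $|M(T)|$. If $|M(T)|$ has at most one prime
divisor, they exist by Burnside's theorem. For $\PSL_n(q)$, $n\ge 6$, take
primitive prime divisors of $q^4-1$ and $q^5-1$; for $\PSU_n(q)$,
$n\ge6$, of $q^4-1$ and $q^{10}-1$. For the remaining groups in (F1) take
$5$ and $7$.
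\end{proof}

\begin{lemma}\label{wreath}
Let $T$ be simple and $T^u\le H\le \Aut T\wr\Sym_u$. Then
$\cf(H)\le 2u-1$, and the non-abelian composition factors of $H/T^u$ have
order at most $u!$.
\end{lemma}

\begin{proof}
By (F1), the non-abelian composition factors of $H/T^u$ are those of a
subgroup of $\Sym_u$. They have even order, and $2^u$ does not divide
$u!$.
\end{proof}

\subsection{Braided groupoids}

\

\bigbreak
We follow the terminology of \cite{A}, and quote it with the numbering of
its arXiv version. Arrows are composed from left to right. A \emph{braided
quiver} is a quiver $\Ac$ over a set $\Pc$ of vertices, with an
automorphism $\sigma(x,y)=(x\fde y,x\fiz y)$ of the quiver of paths of
length two that satisfies the braid equation. It is \emph{non-degenerate}
if the maps $x\fde\underline{\;\;}$ and $\underline{\;\;}\fiz x$ are
bijections between the appropriate sets of arrows, and \emph{symmetric} if
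$\sigma^2=\id$. A \emph{braided groupoid} is a groupoid $\G$ with actions
$\fde$, $\fiz$ on itself that form a matched pair and satisfy
$fg=(f\fde g)(f\fiz g)$. It is a non-degenerate braided quiver.

By \cite[Th. 2.14]{A}, a braiding on $\G$ amounts to a group bundle $\N$
over $\Pc$, a right action $\fiz$ of $\G$ on $\N$ by group isomorphisms,
and a map $\pi:\G\to\N$ such that
\begin{equation}\label{cocycle}
\pi(fg)=(\pi(f)\fiz g)\,\pi(g)
\end{equation}
and such that $\pi$ sends the arrows with end $P$ bijectively onto
$\N(P)$, for every $P\in\Pc$. The braiding is symmetric if and only if
$\N$ is abelian \cite[Prop. 2.15]{A}.

An action of a group $G$ on a group $A$ is \emph{affine} if each element
of $G$ acts by a map $a\mapsto\varphi(a)b$ with $\varphi\in\Aut A$,
$b\in A$.

\begin{proposition}\label{dictionary}
(a). Let $\G$ be a finite connected braided groupoid with $k$ vertices and
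let $P\in\Pc$. Then the vertex group $\G(P)$ has a free affine action on
$\N(P)$ with $k$ orbits.

(b). If a group $G$ has a free affine action with $k$ orbits on an abelian
group $A$, then $G$ is the vertex group of a finite connected symmetric
braided groupoid with $k$ vertices.
\end{proposition}

\begin{proof}
(a). The group $\G(P)$ acts freely by right multiplication on the arrows
with end $P$, with one orbit for each source. By \eqref{cocycle}, $\pi$
turns this into the affine action $a\cdot g=(a\fiz g)\pi(g)$.

(b). Write the action as $a\mapsto a\cdot g$, and its linear part as
$a\mapsto a^g$. Let $(a_P)_{P\in\Pc}$ be representatives of the orbits.
Let $\G$ have arrows $(P,g,Q)$, with $(P,g,Q)(Q,h,R)=(P,gh,R)$. Set
$\N(P)=A$, $a\fiz(P,g,Q)=a^g$ and $\pi(P,g,Q)=a_P\cdot g-a_Q$. Then
\eqref{cocycle} holds, because
$a_P\cdot gh-a_R=(a_P\cdot g-a_Q)^h+(a_Q\cdot h-a_R)$. For fixed $Q$, the
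map $\pi$ is a bijection onto $A$ since the action is free.
\end{proof}

\begin{exa}\label{every}
Let $G$ be any group and $n=|G|$. The functions $f:G\to\Z/n$ with
$\sum_g f(g)=1$ form a coset of the group of functions with sum $0$, and
$G$ acts on them affinely by translation of the variable. If a subgroup
$H$ fixes $f$, then $|H|$ divides $1$ in $\Z/n$, so $H=1$. Hence $G$ is
the vertex group of a finite connected symmetric braided groupoid.
\end{exa}

\subsection{Twisted group algebras}

\

\bigbreak
Let $\ku$ be an algebraically closed field of characteristic $\ell\ge0$
and let $\alpha\in Z^2(G,\ku^\times)$. We denote by $\Irr_\alpha G$ the
set of isomorphism classes of simple $\ku_\alpha G$-modules, and by
$k(G,\alpha)$ its cardinal. An element $g$ is \emph{$\alpha$-regular} in
$G$ if $\alpha(g,h)=\alpha(h,g)$ for all $h\in C_G(g)$. When $\ell=0$,
every element counts as an $\ell'$-element. We may and shall assume that
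$\alpha$ takes values in a finite subgroup $\mu$ of $\ku^\times$; it then
defines a central extension $\widehat G$ of $G$ by $\mu$.

Let $N$ be a normal subgroup of $G$. Then $G$ acts on $\Irr_\alpha N$, and
by Clifford theory \cite{K} there are cocycles $\alpha_\theta$ such that
\begin{equation}\label{clifford}
k(G,\alpha)=\sum_\theta k(G_\theta/N,\alpha_\theta).
\end{equation}
Here $\theta$ runs over representatives of the orbits, and $G_\theta$ is
the stabilizer. The next two lemmas are standard.

\begin{lemma}\label{count}
The number of orbits of $G$ on $\Irr_\alpha N$ is the number of
$G$-classes of $\ell'$-elements of $N$ that are $\alpha$-regular in $G$.
\end{lemma}

\begin{proof}
The simple $\ku_\alpha N$-modules are the simple modules of the preimage
$\widehat N$ on which $\mu$ acts by the inclusion in $\ku^\times$. Their
Brauer characters form a basis of the space of class functions on the
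$\ell'$-elements of $\widehat N$ that transform under $\mu$ by the
corresponding faithful character. The group $\widehat G$ permutes this
basis, so the number of orbits is the dimension of the space of invariant
functions. An invariant function vanishes over $g\in N$ if two different
preimages of $g$ are conjugate in $\widehat G$, that is, if $g$ is not
$\alpha$-regular in $G$. Over each of the other classes, one value can be
chosen freely and determines the rest.
\end{proof}

\begin{lemma}\label{reduction}
Let $\alpha\in Z^2(G,\C^\times)$ and let $\ell$ be a prime. Then there is
$\overline\alpha\in Z^2(G,\overline\F_\ell^{\,\times})$ with
$k(G,\overline\alpha)\le k(G,\alpha)$.
\end{lemma}

\begin{proof}
Compose $\alpha$ with a homomorphism $\mu\to\overline\F_\ell^{\,\times}$
whose kernel is the Sylow $\ell$-subgroup of $\mu$. If $g$ and $h$
commute, the order of $\alpha(g,h)/\alpha(h,g)$ divides the order of $g$.
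Hence an $\ell'$-element is $\overline\alpha$-regular if and only if it is
$\alpha$-regular. Apply Lemma \ref{count} with $N=G$ over both fields.
\end{proof}

\section{Symmetric braided quivers}

In \cite{ESS}, solvability is deduced from P. Hall's theorem that a group
with a $p$-complement for every prime $p$ is solvable. We need a
quantitative form of this theorem.

\subsection{Approximate complements}

\

\bigbreak
Let $h_p(G)$ be the quotient of $|G|_{p'}$ by the largest order of a
$p'$-subgroup of $G$, and let $h(G)=\prod_p h_p(G)$. These are positive
integers. If $N$ is normal in $G$, then a $p'$-subgroup of $G$ is an
extension of $p'$-subgroups of $N$ and $G/N$, so that
\begin{equation}\label{super}
h(G)\ge h(N)\,h(G/N).
\end{equation}
We shall use Dixon's bound $24^{(n-1)/3}<3^n$ for the order of a solvable
subgroup of $\Sym_n$ \cite{Di}.

\begin{lemma}\label{hall}
For every group $G$ we have $|G:R(G)|\le h(G)^c$.
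\end{lemma}

\begin{proof}
We first find $\delta>0$ such that $h(T)\ge|T|^\delta$ for every simple
group $T$. As $h(T)\ge2$ by Hall's theorem, we may disregard finitely many
groups. Groups of odd order are solvable, so $h_2(\Alt_n)\ge n!/6^n$; this
settles the alternating groups. Let $T$ be of Lie type in characteristic
$\ell$ and let $H$ be an $\ell'$-subgroup. Recall that an $\ell'$-subgroup
of $\GL_n(\overline\F_\ell)$ embeds in $\GL_n(\C)$.

If $r$ is large, then $T$ is classical and $H$ is a quotient of an
$\ell'$-subgroup of $\GL_n(q^2)$, with $n=2r+1$. For $n\ge71$ the latter
has an abelian subgroup of index at most $(n+1)!$ \cite{C}. This abelian
subgroup spans a commutative semisimple algebra, so its order is at most
$q^{2n}$. Thus $\log|H|\le cr(\log r+\log q)$, whereas $\log|T|_{\ell'}$
is at least a constant multiple of $r^2\log q$. This settles all ranks
above some $r_0$.

If $r\le r_0$, the preimage of $H$ in $\mathbf G^\Phi$ has an abelian
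subgroup of bounded index, by Jordan's theorem. This subgroup normalizes a
$\Phi$-stable maximal torus \cite[II.5.16]{SS}; hence $|H|\le cq^r$. If
$\nu\ge r$ is the number of positive roots, then $|T|_{\ell'}$ and $|T|$
are within constant factors of $q^{r+\nu}$ and $q^{r+2\nu}$. So
$h_\ell(T)\ge |T|^{1/3}/c$, and $\delta$ exists.

\medbreak
Now let $a(G)$, respectively $b(G)$, be the product of the orders of the
abelian, respectively non-abelian, composition factors of $G$. By
\eqref{super}, $b(G)^\delta\le h(G)$.

Every group $X$ has a solvable subgroup of order at least $a(X)$. Indeed,
let $N$ be a minimal normal subgroup. If $N$ is abelian, apply induction
to $X/N$. If not, apply it to the normalizer $Y$ of a non-trivial Sylow
subgroup of $N$; this is a proper subgroup with $X=NY$, so $a(Y)\ge a(X)$.
Consequently $a(X)\le3^n$ for $X\le\Sym_n$.

Let $T_1\times\dots\times T_n$ be the socle of $\overline G=G/R(G)$. Then
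$\overline G$ embeds in the automorphism group of its socle, whence
$a(\overline G)\le 3^n\prod_i|\Out T_i|\le b(G)^2$. We conclude that
$|\overline G|\le b(G)^3\le h(G)^{3/\delta}$.
\end{proof}

\subsection{The polynomial bound}

\begin{theorem}\label{poly}
Let $\G$ be a finite connected braided groupoid with $k$ vertices and
vertex group $G$. Assume that $\G$ is symmetric, or more generally that
the groups $\N(P)$ are nilpotent. Then $|G:R(G)|\le k^c$.
\end{theorem}

\begin{proof}
By Proposition \ref{dictionary}, $G$ has a free affine action on a
nilpotent group $A$ of order $k|G|$. Let $p$ be a prime. The decomposition
$A=A_p\times A_{p'}$ is a product of $G$-sets. A $p$-subgroup of $G$ fixes
a point of $A_{p'}$, whose cardinal is prime to $p$; therefore it acts
freely on $A_p$. So the stabilizer $H$ of a point of $A_p$ is a
$p'$-group, and $|G:H|\le|A_p|=k_p|G|_p$. This means that
$h_p(G)\le k_p$. Hence $h(G)\le k$, and Lemma \ref{hall} applies.
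\end{proof}

The \emph{structure groupoid} $\mathbb G_\Ac$ of a braided quiver is
generated by $\Ac$, with relations $xy=(x\fde y)(x\fiz y)$. It is infinite
in general. For $k=1$, the following is the solvability theorem of
\cite{ESS}.

\begin{cor}\label{quivers}
Let $(\Ac,\sigma)$ be a finite connected non-degenerate symmetric braided
quiver with $k$ vertices. Then each vertex group of $\mathbb G_\Ac$ has a
solvable normal subgroup of index at most $k^c$.
\end{cor}

\begin{proof}
There is a unique braiding on $\mathbb G_\Ac$ that extends $\sigma$
\cite[Th. 3.8]{A}. Its inverse is a braiding \cite[Lemma 2.10]{A} that
extends $\sigma^{-1}=\sigma$, so $\mathbb G_\Ac$ is symmetric. The reduced
structure groupoid is a finite quotient of the braided groupoid
$\mathbb G_\Ac$ by an abelian normal subgroup bundle \cite[Lemma 2.16,
proof of Th. 3.10, Remark 3.12]{A}. Apply Theorem \ref{poly} to this
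quotient.
\end{proof}

\begin{obs}
By Example \ref{every}, $\Alt_5$ has a free affine action on an abelian
group, say with $k_0$ orbits. Then $\Alt_5^{\,n}$ has one with $k_0^n$
orbits. So the bound in Theorem \ref{poly} cannot be improved to
$k^{o(1)}$.
\end{obs}

\section{Groups with few projective representations}

\subsection{Affine actions with few orbits}

\

\bigbreak
In this subsection $A$ is a finite affine space over $\F_p$, and $V$ is
its space of translations. An affine action of a group $G$ makes $V$ a
$G$-module, and it is determined up to isomorphism by a class in
$H^1(G,V)$. This class vanishes if and only if $G$ fixes a point. We start
with a remark on counting.

\begin{lemma}\label{product}
Let $G$ act on $X=X_1\times\dots\times X_u$, permuting the factors
transitively. Suppose that the stabilizer of the first factor has $s$
orbits on $X_1$, and let $m$ be the number of orbits of $G$ on $X$. Then
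$s\le m$. If $s\ge2$, then also $u\le m-1$.
\end{lemma}

\begin{proof}
The group $G$ has $s$ orbits on the disjoint union of the $X_i$, and each
of them meets every $X_i$. The multiset of the orbits of the coordinates
of $x\in X$ depends only on the orbit of $x$. So
$m\ge\binom{u+s-1}{u}$.
\end{proof}

\begin{lemma}\label{structure}
Let $H$ be a group of affine transformations of $A$ such that $V$ is a
simple $H$-module. Assume that $H$ fixes no point and contains no non-zero
translation. Then:

(a). $H$ has a minimal normal subgroup $M=T_1\times\dots\times T_u$, with
all $T_i$ isomorphic to a simple group $T$, and $H\le\Aut T\wr\Sym_u$.

(b). $A=A_1\times\dots\times A_u$, where $H$ permutes the affine spaces
$A_i$ as it permutes the $T_i$. The group $T_i$ acts trivially on $A_j$
for $j\ne i$, and has no fixed point on $A_i$. The space $V_i$ of
translations of $A_i$ is a sum of non-trivial simple $T_i$-modules.
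\end{lemma}

\begin{proof}
Let $B$ and $C$ be commuting groups acting linearly on $W$, and suppose
that $W$ is semisimple over $C$ with $W^C=0$. Then
\begin{equation}\label{vanish}
H^1(B,W)^C=0,
\end{equation}
because the $C$-module $H^1(B,W)$ is a subquotient of a sum of copies of
$W$.

(a). The group $H$ is non-trivial and acts faithfully on $V$. Let $M$ be a
minimal normal subgroup. Then $V^M=0$, so $M$ fixes at most one point of
$A$. Such a point would be fixed by $H$. Hence $M$ fixes no point, and the
action gives a non-zero $H$-invariant class in $H^1(M,V)$. If $C=C_H(M)$
were non-trivial, then $V$ would be semisimple over $C$ with $V^C=0$,
against \eqref{vanish}. So $C_H(M)=1$, and (a) follows.

(b). By Clifford's theorem $V$ is a sum of conjugate non-trivial simple
$M$-modules, and one of them, say $W$, has $H^1(M,W)\neq0$. Choose $i$
such that $T_i$ acts non-trivially on $W$, and let
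$C=\prod_{j\ne i}T_j$. As $W^{T_i}=0$, restriction embeds $H^1(M,W)$ in
$H^1(T_i,W)^C$. By \eqref{vanish}, $W^C\ne0$; thus $C$ acts trivially on
$W$. It follows that $V=\bigoplus V_i$, where $V_i=[V,T_i]$ is centralized
by $T_j$ for $j\neq i$. Put $A_i=A/\bigoplus_{j\ne i}V_j$. For $j\ne i$
the group $T_j$ acts on $A_i$ by translations, hence trivially. If some
$T_i$ had a fixed point on $A_i$, then all of them would, and $M$ would
fix a point of $A$.
\end{proof}

\begin{lemma}\label{transitive}
In the situation of Lemma \ref{structure}, assume that $N_H(T_1)$ is
transitive on $A_1$. Then $p=2$, $T\simeq\PSL_2(7)$, and $M$ is transitive
on $A$.
\end{lemma}

\begin{proof}
The orbits of $T=T_1$ on $A_1$ are permuted transitively by $N_H(T_1)$. So
they have a common size $p^a>1$, and they are twists by automorphisms of
one of the actions in (F2). Suppose that $g\in T$ has exactly $f>0$ fixed
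points in each of these twists. The fixed points of $g$ form an affine
subspace of $A_1$, of density $f/p^a$. Hence $f$ is a power of $p$. This
excludes the following cases.

\begin{itemize}
\item $T=\Alt_n$, $n=p^a\ge5$. A $3$-cycle has $f=p^a-3$.
\item $T=\PSL_n(q)$, $n\ge3$. A transvection has
$f=(q^{n-1}-1)/(q-1)>1$, and $p^a=qf+1$.
\item $T=\PSL_2(11)$, $M_{11}$, $M_{23}$. An involution has $f=3$, $3$,
$7$ respectively.
\item $T=\PSU_4(2)$. An element of order $5$ has $f\equiv 2\pmod 5$ and
$f<27$.
\end{itemize}

There remains $\PSL_2(q)$ on the projective line. A non-trivial element of
a split torus has $f=2$. So $p=2$, and $q=2^a-1\ge7$ is a Mersenne prime.
An element $g$ of order $q$ has $f=1$, whence $\dim[V_1,g]=a$. The
normalizer of $\langle g\rangle$ permutes the non-trivial eigenvalues of
$g$ in orbits of length $(q-1)/2$. Therefore $(q-1)/2\le a$, that is,
$q=7$ and $a=3$. The non-trivial simple $\F_2\PSL_2(7)$-modules $W$ have
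dimensions $3$, $3$, $8$, with $\dim[W,g]=3$, $3$, $6$. Hence $|A_1|=8$
and $T$ is transitive on $A_1$.
\end{proof}

\begin{proposition}\label{affine}
There is an absolute constant $c_1$ with the following property. Let $G$
act affinely on $A$ with at most $m$ orbits.

(a). If $p$ is odd and $V$ is simple, then
$\cf(G)\le\cf(G_a)+2(m-1)$ for some $a\in A$.

(b). Let $S$ be a non-abelian composition factor of $G$ which is not of
Lie type in characteristic $p$. If $\log|S|>c_1m^3$, then $S$ is a
composition factor of $G_a$ for some $a\in A$.
\end{proposition}

\begin{proof}
In (b) we may assume that $V$ is simple too. Indeed, let $V'$ be a maximal
submodule. Then $G$ has at most $m$ orbits on $A/V'$, and the stabilizer
of a point of $A/V'$ has at most $m$ orbits on the fiber; so the general
case follows by induction on $\dim V$.

Let $K$ be the kernel of the action and $H=G/K$. If $H$ fixes a point
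there is nothing to prove. If $H$ contains a non-zero translation, then
$H=V\rtimes H_a$, and $G_a$ has the same non-abelian composition factors
as $G$, with the same multiplicities. So we may assume that Lemma
\ref{structure} applies. Let $s$ be the number of orbits of $N_H(T_1)$ on
$A_1$. Note that $K$ is normal in every $G_a$.

If $s=1$, then $p=2$, $T\simeq\PSL_2(7)$ and $H=MH_a$, by Lemma
\ref{transitive}. Only (b) is at issue. Taking $c_1>\log 168$, we see that
$S$ is a composition factor of $K$ or of $H/M$, hence of $G_a$.

Let $s\ge2$. By Lemma \ref{product}, $s\le m$ and $u\le m-1$. By Lemma
\ref{wreath},
\[
\cf(G)=\cf(K)+\cf(H)\le\cf(G_a)+2(m-1),
\]
which proves (a). For (b) it is enough to show that $\log|S|\le cm^3$
whenever $S$ is a composition factor of $H$. By Lemma \ref{wreath} we may
assume that $S\simeq T$; we may also assume that $|T|$ is large. From
$|V_1|^u=|A|\le m|H|\le m\,u!\,|\Aut T|^u$ we get
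\begin{equation}\label{small}
|V_1|\le m^2|\Aut T|.
\end{equation}
If $T$ is of Lie type, then $|V_1|\ge|\Aut T|^2$ by (F3), so $|T|\le m^2$.

\medbreak
Finally let $T=\Alt_n$; we show that $n\le cm$. This follows from
\eqref{small} if $\dim V_1\ge n(n-5)/4$. Otherwise, by (F4), $V_1$ is a
sum of copies of the non-trivial composition factor $D$ of $E=\F_p^n$. We
have $H^1(T,E)=H^1(\Alt_{n-1},\F_p)=0$. As $T$ has no fixed point on
$A_1$, the module $D$ is not a summand of $E$; so $p$ divides $n$. Let
$\overline E$ be the quotient of $E$ by the constants. Then
$H^1(T,\overline E)$ is the kernel of the restriction
$H^2(\Alt_n,\F_p)\to H^2(\Alt_{n-1},\F_p)$. This kernel is zero, since
$M(\Alt_n)=\Z/2$ and the double cover does not split over $\Alt_{n-1}$.
The exact sequence $0\to D\to\overline E\to\F_p\to0$ now shows that every
affine $T$-space with translations $D$ is isomorphic to one of the fibers
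\[
B_t=\Big\{x\in\overline E:\ \sum x_i=t\Big\},\qquad t\in\F_p .
\]
Hence $A_1\simeq B_{t_1}\times\dots\times B_{t_e}$. For $1\le j\le n/5$
consider the point of $A_1$ whose $i$-th component is the class of
\[
(t_i,\ \underbrace{1,\dots,1}_{j},\ \underbrace{-1,\dots,-1}_{j},\
0,\dots,0).
\]
More than half of the coordinates are zero, so a permutation that fixes
these classes fixes the vectors themselves. Thus the largest orbit on
$\{1,\dots,n\}$ of the stabilizer in $T$ of our point has size $n-2j$ or
$n-2j-1$. Since $\Aut T=\Sym_n$, different values of $j$ give different
orbits of $N_H(T_1)$. Therefore $\lfloor n/5\rfloor\le s\le m$.
\end{proof}

\subsection{Positive characteristic}

\

\bigbreak
In this subsection $\ku$ has characteristic $\ell>0$ and
$\alpha\in Z^2(G,\ku^\times)$. Let us say that a simple group is
\emph{$\ell$-adapted} if it is alternating, or of Lie type in
characteristic $\ell$.

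\begin{lemma}\label{simple}
Let $T$ be a simple normal subgroup of $G$, and let $s$ be the number of
orbits of $G$ on $\Irr_\alpha T$.

(a). The subalgebras $\ku_\alpha T$ and $\ku_\alpha C_G(T)$ commute. Hence
$G$ acts on $\Irr_\alpha T$ through its image in $\Out T$.

(b). $s\ge2$, unless $(T,\ell)=(\Alt_6,5)$.

(c). If $T$ is $\ell$-adapted, then $\log|T|\le cs^3$.
\end{lemma}

\begin{proof}
(a). For $h\in C_G(T)$, the map $g\mapsto\alpha(g,h)/\alpha(h,g)$ is a
homomorphism $T\to\ku^\times$, hence trivial.

(b). Let $\omega$ be the number of primes that divide $|T|$ but not
$\ell\,|M(T)|$. Let $t$ be one of them and let $g\in T$ have order $t$.
The derived subgroup of $\widehat T$ is normal in $\widehat G$, and it is
a central extension of $T$ by a quotient of $M(T)$. So it contains exactly
one preimage of $g$ of order $t$. This preimage commutes with every
element of $\widehat G$ lying over $C_G(g)$. That is, $g$ is
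$\alpha$-regular in $G$. By Lemma \ref{count},
\begin{equation}\label{omega}
s\ge\omega+1,
\end{equation}
and (b) follows from Lemma \ref{primes}.

(c). We may assume that $|T|$ is large. If $T=\Alt_n$, then by
\eqref{omega} there are at most $s+2$ primes up to $n$. So $n\le cs^2$ by
Chebyshev's estimate, and the claim follows.

Let $T$ be of Lie type in characteristic $\ell$. If $T$ is classical, the
primitive prime divisors of $q^{2i}-1$, $4\le i\le r/2$, divide $|T|$ but
not $\ell\,|M(T)|$. So $r\le cs$ in all cases, by \eqref{omega}. By (F1),
$\Irr_\alpha T$ is the set of simple $\ku\mathbf G^\Phi$-modules on which
$Z$ acts by a certain character. Let $d=|Z|$. We claim that
$|\Irr_\alpha T|\ge\lfloor q/d\rfloor$. In the Suzuki and Ree cases $d=1$
and this is clear from (F5). In the other cases, restriction from the
weight lattice to $\Hom(Z,\ku^\times)$ is surjective and kills the
multiples of $d$. So our character comes from a weight with coordinates
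$0\le a_i<d$. If $q\ge d$, we get $\lfloor q/d\rfloor$ weights as in (F5)
by adding multiples of $d$ to $a_1$. This proves the claim. Now (a) gives
\[
\lfloor q/d\rfloor\le s\,|\Out T|\le c\,s\,r\log q .
\]
Hence $q\le cs^4$, and $\log|T|\le cr^2\log q\le cs^3$.
\end{proof}

\begin{theorem}\label{modular}
There is an absolute constant $c_2$ such that the following holds for all
$\ell$, $G$ and $\alpha$, with $k=k(G,\alpha)$.

(a). If $\ell=2$, then $\cf(G)\le2(k-1)$.

(b). If $S$ is an $\ell$-adapted composition factor of $G$, then
$\log|S|\le c_2k^3$.
\end{theorem}

\begin{proof}
We take $c_2$ larger than $1$, than $c_1$ and than the constant in Lemma
\ref{simple} (c). We also take it so large that no $\ell$-adapted group
$S$ with $\log|S|>c_2$ is of Lie type in a characteristic other than
$\ell$; there are only finitely many exceptional isomorphisms to avoid.

We argue by induction on $|G|$, the case $G=1$ being clear. Let $N$ be a
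minimal normal subgroup, $X=\Irr_\alpha N$, and let $m$ be the number of
orbits of $G$ on $X$. By \eqref{clifford},
\[
k\ge k(G_\theta/N,\alpha_\theta)+m-1\qquad\text{for every }\theta\in X;
\]
in particular $m\le k$. So it is enough to prove two assertions.

\begin{itemize}
\item[(A)] If $\ell=2$, then $\cf(G)\le\cf(G_\theta/N)+2(m-1)$ for some
$\theta\in X$.
\item[(B)] If $S$ is an $\ell$-adapted composition factor of $G$ with
$\log|S|>c_2m^3$, then $S$ is a composition factor of $G_\theta/N$ for
some $\theta\in X$.
\end{itemize}

\medbreak
\emph{Case I. $N$ is an elementary abelian $p$-group.} If $X$ has one
element, both assertions are clear. This happens when $p=\ell$, by Lemma
\ref{count}. Let $p\neq\ell$. The alternating bicharacter
$\alpha(g,h)/\alpha(h,g)$ of $N$ is $G$-invariant, so it is either
non-degenerate or trivial. If it is non-degenerate, then again $X$ has one
element. If it is trivial, then $\ku_\alpha N$ is commutative, and
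$V=\Hom(N,\ku^\times)$ acts simply transitively on $X$ by tensor product.
Thus $X$ is an affine space over $\F_p$, the action of $G$ is affine, and
$V$ is a simple module since it is dual to $N$. As $p\ne\ell$, (A) and (B)
follow from Proposition \ref{affine}.

\medbreak
\emph{Case II. $N=T_1\times\dots\times T_u$ with $T_i\simeq T$ simple.}
Let $K=C_G(N)$ and $H=G/K$, so that $T^u\le H\le\Aut T\wr\Sym_u$. We apply
Lemma \ref{simple} to the $T_i$ inside their normalizers. By part (a),
$\ku_\alpha N$ is the tensor product of the algebras $\ku_\alpha T_i$.
Hence $X=X_1\times\dots\times X_u$ with $X_i=\Irr_\alpha T_i$. Also $K$
acts trivially on $X$, so $K$ embeds as a normal subgroup in every
$G_\theta/N$. Let $s$ be the number of orbits of $N_G(T_1)$ on $X_1$; then
$s\le m$ by Lemma \ref{product}.

If $\ell=2$, then $s\ge2$ by Lemma \ref{simple} (b), so $u\le m-1$. By
Lemma \ref{wreath},
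$\cf(G)=\cf(K)+\cf(H)\le\cf(G_\theta/N)+2(m-1)$. This is (A).

Let $S$ be as in (B). If $S$ is a composition factor of $K$ we are done.
By Lemma \ref{simple} (c), $S\not\simeq T$. So we may assume that $S$ is a
composition factor of $H/T^u$, and hence of $G/N$. If $s\ge2$, then
$|S|\le u!\le m!$, contrary to the hypothesis. Therefore $s=1$, and
$(T,\ell)=(\Alt_6,5)$. As $|\Out\Alt_6|=4$, the sets $X_i$ have $1$, $2$
or $4$ elements. Such sets are affine spaces over $\F_2$, and every
bijection between them is affine. So $G/N$ acts affinely on the
$\F_2$-affine space $X$. Since $\ell=5$, the group $S$ is not of Lie type
in characteristic $2$, and (B) follows from Proposition \ref{affine} (b).
\end{proof}

\subsection{Characteristic zero}

\

\bigbreak
The main result is obtained by letting $\ell$ vary.

\begin{theorem}\label{main}
Let $G$ be a finite group, $\alpha\in Z^2(G,\C^\times)$, and let $k$ be
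the number of simple $\C_\alpha G$-modules. Then
\[
\cf(G)\le 2(k-1)\qquad\text{and}\qquad |G:R(G)|\le\exp(ck^4).
\]
\end{theorem}

\begin{proof}
The first inequality follows from Lemma \ref{reduction} with $\ell=2$ and
Theorem \ref{modular} (a). Let $S$ be a non-abelian composition factor of
$G$. Either $S$ is sporadic, or it is $\ell$-adapted for some prime
$\ell$. Lemma \ref{reduction} for this $\ell$ and Theorem \ref{modular}
(b) give $\log|S|\le ck^3$. The socle of $G/R(G)$ is a product of
$n\le2(k-1)$ such groups $S_i$, and $G/R(G)$ embeds in the automorphism
group of its socle. By (F1),
$|G:R(G)|\le n!\,\prod_i|S_i|^2\le\exp(ck^4)$.
\end{proof}

By Clifford theory, Theorem \ref{main} can be restated in terms of
ordinary characters.

\begin{cor}
Let $N$ be a normal subgroup of $G$ and let $\theta$ be a $G$-invariant
irreducible character of $N$. If exactly $k$ irreducible characters of $G$
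lie over $\theta$, then the solvable radical of $G/N$ has index at most
$\exp(ck^4)$. \qed
\end{cor}

\section{Linearization}

\subsection{From symmetric groupoids to twisted group algebras}

\

\bigbreak
We first explain why Theorem \ref{main} is the linear form of Theorem
\ref{poly}. For one vertex, the following construction is due to Etingof
and Gelaki \cite{EG1}.

\begin{proposition}\label{link}
Let $\G$ be a finite connected symmetric braided groupoid with $k$
vertices. Let $G=\G(P)$, $A=\N(P)$ and $A^\vee=\Hom(A,\C^\times)$. Then
there is a 2-cocycle $\alpha$ on $A^\vee\rtimes G$ with
$k(A^\vee\rtimes G,\alpha)=k$.
\end{proposition}

\begin{proof}
Consider the crossed product of the algebra $\C^A$ of functions on $A$ by
the affine action of $G$. This action is free with $k$ orbits, so the
crossed product is a sum of $k$ matrix algebras. On the other hand
$A^\vee$ is a basis of $\C^A$, and
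$\chi(a\cdot g)=\chi(\pi(g))\,\chi(a\fiz g)$ for $\chi\in A^\vee$. So the
basis elements $\chi g$ multiply as in $A^\vee\rtimes G$, up to non-zero
scalars.
\end{proof}

\subsection{Face models and triangular quantum groupoids}

\

\bigbreak
Let $\Cc$ be a symmetric fusion category over $\C$, and let $\Mc$ be an
indecomposable semisimple module category over $\Cc$, with set $\Pc$ of
simple objects. The action is a tensor functor from $\Cc$ to the category
of $\C\Pc$-bimodules. It sends each object of $\Cc$ to a solution of the
braid equation in this category with square the identity, that is, to a
symmetric star-triangular face model with vertices $\Pc$ \cite[4.3]{A}.

Pairs $(\Cc,\Mc)$ arise from quantum groupoids \cite{O}. If $H$ is a
biconnected semisimple triangular weak Hopf algebra, then $\Cc$ is the
category of $H$-modules and $\Mc$ is the category of modules over the base
of $H$. In this case $|\Pc|$ is the number of simple summands of the base.

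By Deligne's theorem \cite{De}, $\Cc\simeq\Rep(G,z)$. This is the category
of representations of a finite group $G$, with the symmetry twisted by a
central element $z$ of square $1$.

\begin{theorem}\label{quantum}
Let $\Cc=\Rep(G,z)$ and $\Mc$ be as above, and $k=|\Pc|$. Then the action
of $\Cc$ on $\Mc$ factors through the restriction functor
$\Rep(G,z)\to\Rep(L,z)$, for a subgroup $L\ni z$ of $G$ such that
\[
\cf(L)\le2(k-1)\qquad\text{and}\qquad|L:R(L)|\le\exp(ck^4).
\]
In particular, these bounds hold for $G$ itself if the action factors
through no proper subgroup containing $z$.
\end{theorem}

\begin{proof}
By \cite{O}, $\Mc$ is equivalent to the category of
$\C_\alpha L_0$-modules, for a subgroup $L_0$ of $G$ and a 2-cocycle
$\alpha$ on $L_0$, where $\Rep G$ acts by restriction and tensor product.
Thus $k=k(L_0,\alpha)$, and Theorem \ref{main} applies to $L_0$. Take
$L=L_0\langle z\rangle$. As $z$ is central, $L/R(L)\simeq L_0/R(L_0)$.
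\end{proof}

For $k=1$ we recover the solvability of the group attached to a minimal
triangular semisimple Hopf algebra \cite{EG2}.

\begin{obs}\label{notpoly}
Take $G=\Sym_n$, $n\ge5$, with trivial $\alpha$. Then $|G:R(G)|=n!$, while
$k$ is the number of partitions of $n$, which is at most
$\exp(c\sqrt n)$. So the polynomial bound of Theorem \ref{poly} does not
extend to Theorems \ref{main} and \ref{quantum}. We do not know whether a
bound of the form $\exp((\log 2k)^c)$ holds there.
\end{obs}

\end{document}
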